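\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\renewcommand{\theprop}{\arabic{section}.\Alph{prop}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\msl}{\mathscr{L}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\donebar}{\bar{d}_1}
\newcommand{\dtwobar}{\bar{d}_2}
\newcommand{\ftwobar}{\overline{\mathcal{F}}_2}

\begin{document}

\title{A short proof of the Schuhmacher--Xia bound\\ for the Bernoulli process}
\author{Claude}
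\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schuhmacher and Xia bounded the $\dtwobar$-distance between a Bernoulli process on $[0,1]$ and the homogeneous Poisson process with the same expected number of points. This paper derives their theorem, with its constants and for all parameter values, directly from the definition of the metric. The proof consists of one differentiation and one application of the Cauchy--Schwarz inequality. It also removes the logarithmic factor from the bound and gives the order $(1/n+p)/(1\vee\sqrt{np})$ that they conjectured. This order is exact for $np\ge1$.
\end{abstract}

\section{Introduction}

The metric $d_2$ of \citet{bb92} compares point process distributions by matching the points of two patterns, and it treats patterns of unequal size as maximally distant. Its variant $\dtwobar$, studied by \citet{sx08}, charges only for the proportion of points left unmatched. The Bernoulli process shows the effect of this change. Let $n\ge1$ and $0<p\le1$, and put
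\[
   \Xi:=\sum_{i=1}^n X_i\delta_{i/n},\qquad \lambda:=np,
\]
where $X_1,\dots,X_n$ are independent indicators with mean $p$. Write $\Po(\bl)$ for the distribution of the Poisson process on $[0,1]$ with expectation measure $\bl(dx)=\lambda\,dx$. The approximation theorem of \citet[Theorem~4.C in the arXiv version]{sx08} states that
\begin{equation}\label{eq:sx}
   \dtwobar\bigl(\msl(\Xi),\Po(\bl)\bigr)\le
   \Bigl(\frac1{2n}+\frac p2\Bigr)\wedge\frac1{\sqrt{3np}}
   +\frac{\bigl(0.95+\ln^+(np)\bigr)p}{\frac12\vee\sqrt{(n-1)p(1-p)}}.
\end{equation}
In particular, the distance tends to zero as $n\to\infty$ for any fixed $p<1$.

The original proof, which is the only one we know of, passes through a binomial process. The distance from $\Xi$ to that process is bounded by a coupling theorem of \citet{xz08}. The remaining distance is bounded by Stein's method, which requires the solution of the Stein equation, an estimate of its first differences, and a smoothness bound for the binomial distribution from \citet{bj89}. \citet{gan15} takes the same two steps for a conditional version of the problem. The logarithm in \eqref{eq:sx} comes from the Stein factor. Schuhmacher and Xia showed that it cannot be removed from that factor, but conjectured that a bound of order $(1/n+p)/(1\vee\sqrt{np})$ holds nevertheless.

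The proof given here needs none of these results. We turn the Poisson process into $\Xi$ gradually, keeping the expected number of points fixed, and differentiate the mean of a test function. The derivative is the expectation of two terms: the error of a Riemann sum, and a sum of independent centred variables weighted by a random Lipschitz function. Both have elementary bounds, which yield \eqref{eq:sx} and the conjecture together.

The interpolation itself is well known. Up to a time change, its distributions are those of the immigration-death process of \citet{bb92} started from $\Xi$. For integer-valued random variables, \citet{johnson07} expressed the derivative along this path through the scaled score function of \citet{khj05}, and \citet{daly16} obtained Poisson approximation bounds from the same path. Our variables $\rho_i$ are the scaled scores of Bernoulli variables. Papangelou intensities play a similar part in \citet{dv18}. What we add is the observation that, for $\dtwobar$, the scores at different sites can be summed \emph{before} absolute values are taken. The resulting cancellation controls the number of points and their positions at the same time.

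\section{Definitions and elementary estimates}

Let $\mfn$ be the set of finite point measures on $[0,1]$, and let $|\xi|$ be the number of points of $\xi\in\mfn$. We first recall the two metrics.

\begin{defi}
For $\xi=\sum_{i=1}^k\delta_{x_i}$ and $\eta=\sum_{j=1}^l\delta_{y_j}$ with $l\ge k\vee1$, set
\[
   \donebar(\xi,\eta)=\donebar(\eta,\xi):=\frac1l\Bigl(\min_\pi\sum_{i=1}^k|x_i-y_{\pi(i)}|+l-k\Bigr),
\]
where $\pi$ runs over the permutations of $\{1,\dots,l\}$, and set $\donebar(0,0):=0$. Let $\ftwobar$ consist of the functions $f:\mfn\to[0,1]$ with $|f(\xi)-f(\eta)|\le\donebar(\xi,\eta)$ for all $\xi,\eta$. For distributions $P$ and $Q$ on $\mfn$, set
\[
   \dtwobar(P,Q):=\sup_{f\in\ftwobar}\Bigl|\int f\,dP-\int f\,dQ\Bigr|.
\]
\end{defi}

For $0\le a\le p$, take indicators $I_1,\dots,I_n$ with mean $a$, a Poisson variable $N$ with mean $n(p-a)$, and uniform variables $U_1,U_2,\dots$ on $[0,1]$, all independent. Fix $f\in\ftwobar$ and define
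\[
   Z:=\sum_{i=1}^nI_i\delta_{i/n}+\sum_{j=1}^N\delta_{U_j},
   \qquad \varphi(a):=\EE f(Z).
\]
Then $Z\sim\Po(\bl)$ for $a=0$ and $Z\sim\msl(\Xi)$ for $a=p$, so our task is to bound $|\varphi(p)-\varphi(0)|$. For $0<a<p$, suppressing the dependence on $a$, put
\[
   g(x):=f(Z+\delta_x)-f(Z),\qquad W:=\frac1{|Z|+1},\qquad \rho_i:=\frac{a-I_i}{1-a}.
\]
The $\rho_i$ are independent, with mean $0$ and variance $a/(1-a)$.

\begin{prop}\label{prop:basic}
The function $\varphi$ is continuously differentiable on $[0,p]$, and for $0<a<p$ we have
\begin{enumerate}
\item $|g(x)|\le W$ and $|g(x)-g(y)|\le W|x-y|$ for all $x,y\in[0,1]$;
\item $\displaystyle \EE W\le\frac1\lambda$ and $\displaystyle \EE W^2\le\frac2{\lambda(e\vee\lambda)}$;
\item $\displaystyle \varphi'(a)=\EE\Bigl(\sum_{i=1}^ng(i/n)-n\int_0^1g(x)\,dx\Bigr)+\EE\sum_{i=1}^n\rho_i\,g(i/n)$.
\end{enumerate}
\end{prop}

\noindent
The generating function argument for (ii) is also used in \citet[Section~4.1]{sx08}. Statement (iii) combines the Margulis--Russo formula \citep[see][]{russo81} with its Poisson analogue \citep[see][Chapter~19]{lp17}; we verify both directly.

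\begin{proof}
\emph{Statement (i).} Matching each point of $Z$ with itself gives $\donebar(Z+\delta_x,Z)\le W$ and $\donebar(Z+\delta_x,Z+\delta_y)\le W|x-y|$.

\emph{Statement (ii).} For $0<u<1$ we have $\EE(1-u)^{|Z|}=(1-au)^ne^{-n(p-a)u}\le e^{-\lambda u}$. Hence
\begin{align*}
   \EE W&=\EE\int_0^1(1-u)^{|Z|}\,du\le\int_0^1e^{-\lambda u}\,du\le\frac1\lambda,\\
   \EE W^2&\le\EE\frac2{(|Z|+1)(|Z|+2)}=2\,\EE\int_0^1u(1-u)^{|Z|}\,du\le2\int_0^1ue^{-\lambda u}\,du.
\end{align*}
The last integral is at most $\int_0^\infty ue^{-\lambda u}\,du=1/\lambda^2$, and its integrand is at most $1/(e\lambda)$.

\emph{Statement (iii).} Let $N$ have mean $nb$ for a free parameter $b\ge0$. Then $\EE f(Z)$ equals
\[
   \Phi(a,b):=\sum_{\varepsilon\in\{0,1\}^n}\sum_{k\ge0}
   w_{\varepsilon_1}\cdots w_{\varepsilon_n}\,q_k\;
   \EE f\Bigl(\sum_{i=1}^n\varepsilon_i\delta_{i/n}+\sum_{j=1}^k\delta_{U_j}\Bigr),
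\]
where $w_1=a$, $w_0=1-a$ and $q_k=e^{-nb}(nb)^k/k!$. Since $f$ is bounded, $\Phi$ is smooth and can be differentiated term by term. We have $\partial_aw_1=1$, $\partial_aw_0=-1$ and $\partial_bq_k=n(q_{k-1}-q_k)$, where $q_{-1}:=0$. Therefore
\[
   \partial_a\Phi=\sum_{i=1}^n\EE\bigl(g(i/n)\bigm|I_i=0\bigr)=\EE\sum_{i=1}^n\frac{1-I_i}{1-a}\,g(i/n),
   \qquad
   \partial_b\Phi=n\,\EE\int_0^1g(x)\,dx.
\]
Now use $\varphi(a)=\Phi(a,p-a)$ and $(1-I_i)/(1-a)=1+\rho_i$.
\end{proof}

\section{Distance estimates for the Bernoulli process}

\subsection{An upper bound without the logarithm}

\begin{thm}\label{thm:main}
For all $n\ge1$ and $0<p\le1$,
\begin{equation}\label{eq:main}
   \dtwobar\bigl(\msl(\Xi),\Po(\bl)\bigr)\le\frac1{2n}+\frac{c_p\,p}{\sqrt{e\vee np}},
   \qquad\text{where } c_p:=\sqrt{\frac2{1-p}}\wedge\frac{10}3
\end{equation}
and $c_1:=10/3$.
\end{thm}

\begin{proof}
Let $0<a<p$. We bound the two terms in Proposition~\ref{prop:basic}(iii). By (i), the error of the Riemann sum satisfies
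\begin{equation}\label{eq:riemann}
   \Bigl|\sum_{i=1}^ng(i/n)-n\int_0^1g(x)\,dx\Bigr|
   \le nW\sum_{i=1}^n\int_{(i-1)/n}^{i/n}\Bigl(\frac in-x\Bigr)dx=\frac W2.
\end{equation}

In the second term $g$ depends on the $\rho_i$, so we argue for each realization separately. Being Lipschitz continuous, $g$ satisfies
\[
   g(x)=\frac{g(0)+g(1)}2+\frac12\int_0^1\sgn(x-t)\,g'(t)\,dt,
\]
with $|g|\le W$ and, almost everywhere, $|g'|\le W$. Writing $S(t):=\sum_{i=1}^n\sgn(i/n-t)\,\rho_i$, so that $S(0)=\sum_{i=1}^n\rho_i$, we obtain
\[
   \Bigl|\sum_{i=1}^n\rho_i\,g(i/n)\Bigr|\le W|S(0)|+\frac12\int_0^1W|S(t)|\,dt.
\]
The signs in $S(t)$ are deterministic, so $\EE S(t)^2\le na/(1-a)$ for every $t$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:score}
   \EE\Bigl|\sum_{i=1}^n\rho_i\,g(i/n)\Bigr|\le\frac32\sqrt{\EE W^2}\,\sqrt{\frac{na}{1-a}}.
\end{equation}

By \eqref{eq:riemann}, \eqref{eq:score} and Proposition~\ref{prop:basic}(ii),
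\[
   |\varphi'(a)|\le\frac1{2\lambda}+\frac3{\sqrt{2(e\vee\lambda)}}\sqrt{\frac{a}{p(1-a)}}.
\]
Integrating over $0<a<p$ and substituting $a=ps$, we arrive at
\[
   |\varphi(p)-\varphi(0)|\le\frac1{2n}+\frac{3p}{\sqrt{2(e\vee\lambda)}}\int_0^1\sqrt{\frac s{1-ps}}\;ds.
\]
The integral is at most $2/(3\sqrt{1-p})$, and also at most $\int_0^1\sqrt{s/(1-s)}\,ds=\pi/2$. Since $3\pi/(2\sqrt2)<10/3$ and $f\in\ftwobar$ was arbitrary, \eqref{eq:main} follows.
\end{proof}

\subsection{The bound of Schuhmacher and Xia}

Only a comparison of constants remains.

\begin{thm}[\citealp{sx08}]\label{thm:sx}
Inequality \eqref{eq:sx} holds for all $n\ge1$ and $0<p\le1$.
\end{thm}

\begin{proof}
Since $3np\le4n^2$, the first summand in \eqref{eq:sx} is at least $1/(2n)$. To compare the second summands of \eqref{eq:sx} and \eqref{eq:main}, put $\sigma:=\sqrt{(n-1)p(1-p)}$.

\emph{Case 1, $\sigma\le1/2$}: The second summand in \eqref{eq:sx} is at least $1.9p$. If $p>3/4$, this exceeds $1$, and \eqref{eq:sx} holds because $\dtwobar\le1$. If $p\le3/4$, the second summand in \eqref{eq:main} is at most $\sqrt{8/e}\,p<1.9p$.

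\emph{Case 2, $\sigma>1/2$}: Since $\sigma^2\le\lambda(1-p)$, we have $c_p\le\sqrt{2\lambda}/\sigma$. It is therefore enough that
\[
   \sqrt{\frac{2\lambda}{e\vee\lambda}}\le0.95+\ln^+\lambda.
\]
For $\lambda\le1$ this follows from $\sqrt{2/e}<0.95$, and for $\lambda\ge e$ from $\sqrt2<1.95$. It then holds for $1\le\lambda\le e$ as well, because there the left side is convex and the right side is linear in $\ln\lambda$.
\end{proof}

\begin{rem}
The uniform Stein factor has to cover an immigration-death process started from any point pattern, and the empty pattern produces the logarithm. Along the path used here the expected number of points is always $\lambda$, so that $\EE W\le1/\lambda$ throughout.
\end{rem}

\subsection{The order of the distance}

Theorem~\ref{thm:main} also settles the conjecture stated in the second remark after the theorem in \citet{sx08}.

\begin{prop}\label{prop:order}
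Let $r:=(1/n+p)/(1\vee\sqrt{np})$. Then
\begin{enumerate}
\item $\dtwobar\bigl(\msl(\Xi),\Po(\bl)\bigr)\le4r$ for all $n\ge1$ and $0<p\le1$;
\item $\dtwobar\bigl(\msl(\Xi),\Po(\bl)\bigr)\ge r/120$ if $np\ge1$.
\end{enumerate}
\end{prop}

\noindent
For (i), note that $1\vee\sqrt\lambda\le1+\lambda$ implies $1/n\le r$, so the right side of \eqref{eq:main} is at most $(\frac12+\frac{10}3)r$. Statement (ii) plays no part in the two theorems above and is proved in the appendix.

\section*{Appendix: proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:order}(ii)]
Let $\lambda\ge1$ and write $D:=\dtwobar\bigl(\msl(\Xi),\Po(\bl)\bigr)$. For an integer $m\ge1$, consider $f(\xi):=(1-|\xi|/m)^+$. Suppose that $k=|\xi|<l=|\eta|$. If $k\ge m$, then $f(\xi)=f(\eta)=0$, and otherwise
\[
   0\le f(\xi)-f(\eta)=\frac{(l\wedge m)-k}m\le1-\frac k{l\wedge m}\le1-\frac kl\le\donebar(\xi,\eta).
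\]
Thus $f\in\ftwobar$.

For this $f$, the function $g=-m^{-1}\mathbf 1_{\{|Z|<m\}}$ does not depend on $x$. With $V_a:=|Z|-I_1+1$, which is independent of $I_1$, Proposition~\ref{prop:basic}(iii) and symmetry give
\[
   \varphi'(a)=n\,\EE(\rho_1g)=na\bigl(\EE(g\mid I_1=0)-\EE(g\mid I_1=1)\bigr)=-\frac{na}m\,\PP[V_a=m].
\]
Consequently
\[
   mD\ge n\int_0^pa\,\PP[V_a=m]\,da\qquad\text{for every }m\ge1.
\]

The variable $V_a\ge1$ has mean $\lambda+1-a$ and variance at most $\lambda$. Hence $\EE(V_a-\lambda)^2\le\lambda+1\le2\lambda$, and Chebyshev's inequality gives $\PP[|V_a-\lambda|\le2\sqrt\lambda]\ge1/2$. Sum the last display over the integers $m\ge1$ with $|m-\lambda|\le2\sqrt\lambda$. There are at most $5\sqrt\lambda$ of them, and each is at most $3\lambda$, so
\[
   15\lambda^{3/2}D\ge\frac n2\int_0^pa\,da=\frac{\lambda p}4.
\]
Thus $D\ge p/(60\sqrt\lambda)$. Finally $1/n\le p$, so that $r\le2p/\sqrt\lambda$.
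\end{proof}

\begin{thebibliography}{99}

\bibitem[Barbour and Brown(1992)]{bb92}
Barbour, A.~D. and Brown, T.~C. (1992). Stein's method and point process approximation. \emph{Stochastic Process. Appl.} \textbf{43}, 9--31.

\bibitem[Barbour and Jensen(1989)]{bj89}
Barbour, A.~D. and Jensen, J.~L. (1989). Local and tail approximations near the Poisson limit. \emph{Scand. J. Statist.} \textbf{16}, 75--87.

\bibitem[Daly(2016)]{daly16}
Daly, F. (2016). Negative dependence and stochastic orderings. \emph{ESAIM Probab. Stat.} \textbf{20}, 45--65. arXiv:1504.06493.

\bibitem[Decreusefond and Vasseur(2018)]{dv18}
Decreusefond, L. and Vasseur, A. (2018). Stein's method and Papangelou intensity for Poisson or Cox process approximation. arXiv:1807.02453.

\bibitem[Gan(2015)]{gan15}
Gan, H.~L. (2015). Conditional Poisson process approximation. arXiv:1511.03251.

\bibitem[Johnson(2007)]{johnson07}
Johnson, O. (2007). Log-concavity and the maximum entropy property of the Poisson distribution. \emph{Stochastic Process. Appl.} \textbf{117}, 791--802. arXiv:math/0603647.

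\bibitem[Kontoyiannis et~al.(2005)]{khj05}
Kontoyiannis, I., Harremo\"es, P. and Johnson, O. (2005). Entropy and the law of small numbers. \emph{IEEE Trans. Inform. Theory} \textbf{51}, 466--472. arXiv:math/0211020.

\bibitem[Last and Penrose(2017)]{lp17}
Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Russo(1981)]{russo81}
Russo, L. (1981). On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{56}, 229--237.

\bibitem[Schuhmacher and Xia(2008)]{sx08}
Schuhmacher, D. and Xia, A. (2008). A new metric between distributions of point processes. \emph{Adv. in Appl. Probab.} \textbf{40}, 651--672. arXiv:0708.2777.

\bibitem[Xia and Zhang(2008)]{xz08}
Xia, A. and Zhang, F. (2008). A polynomial birth-death point process approximation to the Bernoulli process. \emph{Stochastic Process. Appl.} \textbf{118}, 1254--1263.

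\end{thebibliography}

\end{document}
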